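\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,nomarginpar]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Op}{O_{\mathrm{p}}(1)}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
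\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The front of multidimensional BBM: a short proof]{A short proof of the scaling limit for the front of multidimensional branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Zeitouni showed that the front behind the furthest particle of a branching Brownian motion in $\R^d$, $d\geq2$, has a scaling limit with exponent $3/2$, given by the Legendre transform of a functional of a Bessel(3) process. We give a short proof of their theorem. It takes from the theory of branching processes only the many-to-one formula and the estimates of Bramson and Mallein on the maximum. It uses neither the convergence of an extremal process, nor the law of the decoration, nor G\"artner's theorem on the F-KPP equation. The proof also allows the scaling parameter $L$ to grow with the time $t$, as long as $L=o(\log t)$.
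\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$. Binary branching Brownian motion (BBM) in $\R^d$ starts from one particle at the origin. Particles move as independent standard Brownian motions, and each is replaced by two at rate $1$. We write $\cN_t$ for the population at time $t$, and $\B_s(u)$ for the position at time $s\leq t$ of the ancestor of $u\in\cN_t$. Let $u^*$ be the almost surely unique particle of $\cN_t$ of largest norm, and let $R_t^*$ be that norm.

Mallein \cite{Mallein} proved that $R_t^*$ lies within $O(1)$ of $\sqrt2t+\frac{d-4}{2\sqrt2}\log t$. In a fixed direction the process typically stops $\frac{d-1}{2\sqrt2}\log t$ short of this, so $u^*$ sits at the tip of a spike. What is the shape of the spike? Kim and Zeitouni \cite{KZ} found that at depth $L$ below the tip its width is of order $L^{3/2}$, and they identified the limiting random profile. The purpose of this paper is to prove their result by a direct argument at finite time.

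\subsection{The front of multidimensional BBM}
We write points of $\R^d$ as $p=(p^{(1)},p^{(2)})\in\R\times\R^{d-1}$, and put $\arg v:=v/\|v\|$ for $v\neq0$. The next definition is from \cite{KZ}.

\begin{definition}[Extremal cluster and front]\label{def:front}
Let $\cR$ be the rotation that takes $\arg\B_t(u^*)$ to $\e_1$ and fixes every vector orthogonal to both. The \emph{extremal cluster} is
\[
\cC_t:=\sum_{v\in\cN_t}\delta_{\cR(\B_t(v)-\B_t(u^*))}\,.
\]
Given $\ep\in(0,1)$, its \emph{front} is the function of $(s,\theta)\in[0,\infty)\times\S^{d-2}$ defined by
\[
\mathfrak h^\ep_{\cC_t}(s,\theta):=\max\big\{\|p^{(2)}\|: p\in\cC_t,\ p^{(1)}\in(-s,-s+1],\ |\theta\cdot\arg p^{(2)}|\geq1-\ep\big\}\,.
\]
Here $\S^0=\{\pm1\}$, atoms with $p^{(2)}=0$ are ignored, and $\max\emptyset=0$.
\end{definition}

The rescaled front and its limit are
\[
H_{t,L}(s,\theta):=8^{-1/4}L^{-3/2}\,\mathfrak h^\ep_{\cC_t}(sL,\theta)\,,\qquad
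\rho(s):=\Big(\sup_{\sigma\geq0}\sigma(s-R_\sigma)\Big)^{1/2}\,,
\]
where $R$ is a Bessel(3) process started at $0$. We will compare $H_{t,L}$ with a functional of the ancestral path of $u^*$, read backwards in time. We call this path the \emph{spine}. With $r:=R_t^*$, define $S$, $W$ and $Y$ by
\begin{equation}\label{eq:spine}
S_\tau:=\cR\big(\B_{t-\tau}(u^*)-\B_t(u^*)\big)=\Big(-\frac rt\tau-W_\tau,\ Y_\tau\Big)\,,\qquad \tau\in[0,t]\,,
\end{equation}
and set
\[
w(\sigma):=\frac{W_{\sigma L^2}}L\,,\qquad X_{t,L}(s):=\Big(\max_{0\leq\sigma\leq t/(2L^2)}\sigma\big(s-w(\sigma)\big)\Big)^{1/2}\,.
\]

\begin{maintheorem}\label{thm:main}
Fix $d\geq2$, $\ep\in(0,1)$ and $T>0$. Let $t,L\to\infty$ with $L/\log t\to0$. Then $X_{t,L}\Rightarrow\rho$ in $C[0,T]$, and
\[
\sup_{s\in[0,T],\,\theta\in\S^{d-2}}|H_{t,L}(s,\theta)-X_{t,L}(s)|\to0\quad\text{in probability.}
\]
Consequently
\[
\big(H_{t,L}(s,\theta)\big)_{s\in[0,T],\theta\in\S^{d-2}}\Rightarrow\big(\rho(s)\big)_{s\in[0,T],\theta\in\S^{d-2}}
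\]
for the supremum norm, both in this regime and when $t\to\infty$ is taken before $L\to\infty$.
\end{maintheorem}

The last convergence means that $\E F(H_{t,L})\to\E F(\rho)$ for every bounded, sup-norm continuous $F$ for which $F(H_{t,L})$ is measurable. It gives convergence of finite-dimensional distributions and tightness for every $T$, so the iterated limit is \cite[Theorem~1]{KZ}.

\begin{remark}
The proof of Theorem~\ref{thm:main} controls the $\limsup$ over $t$ and never needs a limit at fixed $L$. That limit does exist, in total variation. We show this in Section~\ref{sec:fixed}, so that the theorem holds under either reading of the iterated limit.
\end{remark}

\begin{remark}
The slabs in Definition~\ref{def:front} are unbounded, so the front is not a vaguely continuous function of the cluster. One has to exclude particles that lie in a slab but far from $u^*$. This is done by \eqref{eq:reach} below, and it is the reason for the condition $L=o(\log t)$.
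\end{remark}

\subsection{Previous work}
The proof in \cite{KZ} has two stages. The first identifies the limit of the clusters around all extremal particles. It builds on the trajectory estimates of \cite{KLZ}, the convergence of the extremal process in $\R^d$ from \cite{BKLMZ}, and the description of the one-dimensional decoration in \cite{ABBS}. The second stage analyzes the front of the limiting cluster, and obtains the lower bound from G\"artner's theorem \cite{Gartner}. We bypass the first stage and replace G\"artner's theorem by a Gaussian computation. We do not recover the description of the extremal landscape in \cite[Theorem~2]{KZ}, which is of independent interest.

Several ingredients of our argument are borrowed. The geometry of Section~\ref{sec:front} is that of \cite{KZ}: one applies the Pythagorean theorem to each family branching off the spine, optimizes over the branching time, and uses the many families born near the optimal time for the lower bound. Viewing the maximal particle as a weighted spine goes back to \cite{ABBS,CHL}. In dimension one, Hartung, Louidor and Wu \cite{HLW} compare the spine of the limiting cluster with a Bessel(3) process in total variation, and Chen \cite{Chen} shows that the path to the extremal particle of a branching random walk scales to a Brownian excursion. Straightening a curved barrier by a change of measure that leads to a Bessel bridge is a standard device; see for instance \cite{BBHR}. Finally, the diffusive transversal spread of the leader in a fixed direction, on which Lemma~\ref{lem:hit} rests, also underlies \cite{Mallein} and work on first passage times such as \cite{BZ}.

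\subsection{Outline of the proof}
The cluster is a union of \emph{clouds}, one for each branching event on the spine. In Section~\ref{sec:density} we introduce a reference measure $\Q$ under which the clouds are independent and unconditioned, and $W$ is a Bessel(3) bridge minus a logarithmic curve. Off an event of small probability, the true law has an explicit density with respect to $\Q$, and this density is bounded in $L^2$. Events that are unlikely under $\Q$ are therefore unlikely for the BBM. Theorem~\ref{thm:main} then reduces to two propositions, stated in Section~\ref{sec:main}.

The first, proved in Section~\ref{sec:spine}, gives the law of $X_{t,L}$. The density is nearly a function of the two ends of the spine, and on the scale $L^2$ the bridge is nearly independent of its ends. So the density does not affect the limit.

The second, proved in Section~\ref{sec:front}, compares $H_{t,L}$ with $X_{t,L}$ under $\Q$. A cloud of age $\tau$ lies essentially in a ball of radius $\sqrt2\tau$, which gives the upper bound. For the lower bound we only have to hit a slab, rather than a small ball. The leader of a cloud in a well-chosen direction does so with probability at least of order $1/L$, and about $L^{3/2}$ independent clouds are available.

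\subsection{Asymptotic notation}
Positive constants $c,C$ may change from line to line, and $C_K$ may depend on $K$. We write $\Op$ for a random variable that is tight as $t\to\infty$ and does not depend on the time variable or the particle in the inequality where it appears. Limits involving both $t$ and $L$ are taken in the regime of Theorem~\ref{thm:main}. For $s\in[0,t]$ we put
\[
\hat s:=\min(s,t-s)\,,\qquad \lambda_s:=\log(1+\hat s)\,.
\]

\section{The BBM seen from its maximal particle}\label{sec:density}

\subsection{Preliminaries and previous results}
Let $M_s$ be the largest first coordinate of a particle at time $s$. Set
\[
m_s:=\sqrt2s+\frac{d-4}{2\sqrt2}\log(1+s)\,,\qquad\gamma:=\frac{d-1}{2\sqrt2}>0\,.
\]

\begin{theorem}[Bramson \cite{Bramson}, Mallein \cite{Mallein}]\label{thm:max}
The family $(M_s-\sqrt2s+\frac3{2\sqrt2}\log s)_{s\geq1}$ is tight. For $n\geq1$, let $Z_s$ be the maximal norm at time $s$ of a BBM in $\R^n$, minus $\sqrt2s+\frac{n-4}{2\sqrt2}\log s$. Then $(Z_s)_{s\geq1}$ is tight, and $\P(Z_s\geq y)\leq Cye^{-\sqrt2y}$ for $s\geq1$ and $1\leq y\leq\sqrt s$.
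\end{theorem}

We use the tail bound in the following weaker form, valid for all $s,y\geq0$:
\begin{equation}\label{eq:tail}
\P(R_s^*\geq m_s+y)+\P\big(M_s\geq m_s-\gamma\log(1+s)+y\big)\leq Ce^{-y}\,.
\end{equation}
For $s\geq1$ and $y\leq\sqrt s$, this is Theorem~\ref{thm:max} with $n=d$ and $n=1$. Otherwise $1+s\leq2+y^2$, and a first moment bound suffices. Indeed, a Brownian motion $B$ in $\R^n$ satisfies $\E e^{\sqrt2\|B_s\|}\leq C(1+s)^ne^s$, so the expected number of particles of norm at least $\sqrt2s+x$ is at most $C(1+s)^ne^{-\sqrt2x}$.

Our other input on BBM is the many-to-one formula with a spine; see \cite{HR,CHL}.

\begin{lemma}[Many-to-one]\label{lem:mto}
Let $F(u)\geq0$ be a functional of the BBM up to time $t$ and of a marked particle $u\in\cN_t$. Then $\E\sum_{u\in\cN_t}F(u)=e^t\,\widetilde\E F(\xi)$. Under $\widetilde\P$, the marked particle $\xi$ moves as a Brownian motion and, at the times of an independent Poisson process of rate $2$, gives birth to particles that start independent BBMs.
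\end{lemma}

We also need three classical facts on Brownian motion \cite{MP,RY}. A \emph{standard bridge} is a Brownian bridge from $0$ to $0$, on $[0,t]$ unless stated otherwise.
\begin{itemize}
\item[(B1)] (Cameron--Martin.) If $W$ is a standard bridge, $f\in C^2[0,t]$ and $f(0)=f(t)=0$, then the law of $W+f$ has density $\exp(-\int_0^tf''W-\frac12\int_0^t(f')^2)$ with respect to that of $W$.
\item[(B2)] A Brownian bridge from $K>0$ to $K$ on $[0,t]$ stays positive with probability $1-e^{-2K^2/t}$. Conditioned on this event, it is a Bessel(3) bridge from $K$ to $K$.
\item[(B3)] Almost surely, a Brownian motion $B$ in $\R^n$ satisfies $\|B_u\|\leq u^{0.55}$ for all large $u$. If $n=3$, it also satisfies $\|B_u\|\geq u^{0.45}$ for all large $u$ (the Dvoretzky--Erd\H os test).
\end{itemize}

\subsection{A barrier for the spine}
Concavity of the logarithm gives
\[
0\leq\log(1+s)-\frac st\log(1+t)\leq\frac{t-s}t\log(1+t)\leq\log(1+t-s)\,.
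\]
The second expression is also at most $\log(1+s)$, so
\begin{equation}\label{eq:line}
\Big|m_s-\frac stm_t\Big|\leq d\lambda_s\,,\qquad s\in[0,t]\,.
\end{equation}
Put $a:=d+2$ and
\[
f(s):=a\log\frac{(1+s)(1+t-s)}{1+t}\,.
\]
Then $f\geq0$, $f(0)=f(t)=0$, and
\begin{equation}\label{eq:f}
a(\lambda_s-\log2)\leq f(s)\leq a\lambda_s\,,\qquad 0<-f''(s)\leq2a(1+\hat s)^{-2}\,.
\end{equation}
For $K\geq1$, define the event
\[
G_K:=\{|r-m_t|\leq K\}\cap\{W_s+K+f(s)>0\text{ for all }s\in[0,t]\}\,.
\]

\begin{lemma}\label{lem:barrier}
We have $\lim_{K\to\infty}\liminf_{t\to\infty}\P(G_K)=1$.
\end{lemma}

\begin{proof}
Suppose that a particle reaches norm $x$ during $[(u-1)^+,u]$, and follow one of its lines of descent from the first such time until time $u$. With probability at least $1/2$, the increment has nonnegative inner product with the starting point. Hence
\[
\P\Big(\max_{v\in[(u-1)^+,u]}R_v^*\geq x\Big)\leq2\,\P(R_u^*\geq x)\,.
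\]
For $x=m_u+2\lambda_u+y$, the right side is at most $Ce^{-y}(1+\hat u)^{-2}$ by \eqref{eq:tail}. Sum over the positive $u$ in $\{t,t-1,t-2,\dots\}$. Since $m$ and $\lambda$ are Lipschitz, uniformly in $t$, we obtain
\[
R_u^*\leq m_u+2\lambda_u+\Op\,,\qquad u\in[0,t]\,.
\]
By \eqref{eq:spine}, the first coordinate of $\cR\B_{t-s}(u^*)$ is $\frac{t-s}tr-W_s$, and it is at most $R^*_{t-s}$. Moreover $|r-m_t|=\Op$ by Theorem~\ref{thm:max}. With \eqref{eq:line} this gives $W_s\geq-a\lambda_s-\Op$, and \eqref{eq:f} concludes the proof.
\end{proof}

\subsection{The reference measure}
Let $\pi$ be the set of $\tau\in[0,t]$ such that the ancestral line of $u^*$ branches at time $t-\tau$. The \emph{cloud} $\Pi_\tau$ consists of the time-$t$ positions of the family that leaves the line at that moment, measured from its birthplace and rotated by $\cR$. Thus
\begin{equation}\label{eq:cluster}
\cC_t=\delta_0+\sum_{\tau\in\pi}\sum_{z\in\Pi_\tau}\delta_{S_\tau+z}\,.
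\end{equation}

Fix $K$, and let $t$ be large. Under the measure $\Q=\Q_{t,K}$, the following four objects are independent.
\begin{enumerate}
\item The radius $r$ is uniform on $[m_t-K,m_t+K]$.
\item The process $V$ is a Bessel(3) bridge from $K$ to $K$ on $[0,t]$. We set $W:=V-K-f$.
\item The process $Y$ is a standard bridge in $\R^{d-1}$.
\item The set $\pi$ is a Poisson process of rate $2$ on $[0,t]$. Given $\pi$, the clouds are independent, and $\Pi_\tau$ is distributed as the set of positions of a BBM at time $\tau$.
\end{enumerate}
We define $S$ and $\cC_t$ under $\Q$ by \eqref{eq:spine} and \eqref{eq:cluster}, and then $H_{t,L}$ and $X_{t,L}$ as before.

The process $V$ is the norm of a Brownian motion in $\R^3$ started from $K\e_1$ and conditioned to have norm $K$ at time $t$. Conditioning further on the endpoint, we may write
\begin{equation}\label{eq:bessel}
V_s=\|\ell_s+\beta_s\|\,,\qquad\ell_0=K\e_1\,,\qquad\|\ell_s\|\leq K\,,
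\end{equation}
where $\ell$ is a random affine function and $\beta$ is an independent standard bridge in $\R^3$.

Let $A$ be the event that every atom $p$ of $\cC_t$ satisfies $\|r\e_1+p\|\leq r$, and put
\[
I:=-\int_0^tf''(s)V_s\d s\geq0\,.
\]

\begin{proposition}\label{prop:density}
For every functional $F\geq0$ of $r$, $W$, $Y$ and the clouds,
\[
\E[F;G_K]=\E_\Q[DF]\,,\qquad D:=c_t(r)\,e^I\one_A\,,
\]
where $c_t$ is a deterministic function with $0\leq c_t\leq C_K$. Moreover $\E_\Q e^{2I}\leq C_K$. In particular, every event $E$ determined by these variables satisfies
\begin{equation}\label{eq:transfer}
\P(E)\leq\P(G_K^c)+C_K\,\Q(E)^{1/2}\,.
\end{equation}
\end{proposition}

\begin{proof}
Define the radius, spine and clouds of any $u\in\cN_t$ as we did for $u^*$. Then $u=u^*$ exactly when $A$ holds for $u$, so Lemma~\ref{lem:mto} gives
\[
\E[F;G_K]=e^t\,\widetilde\E[F;G_K\cap A]\,.
\]
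Under $\widetilde\P$, the radius has density $p_t(r)=Ct^{-d/2}r^{d-1}e^{-r^2/2t}$. Condition on the endpoint of the marked particle, which determines the rotation. By rotation invariance and time reversal, $W$ and $Y$ are independent standard bridges, and the clouds are independent of them and distributed as in (4).

Now apply (B1) and then (B2) to $V=K+W+f$. This gives the stated formula, with
\[
c_t(r)=2K\,e^tp_t(r)\,\big(1-e^{-2K^2/t}\big)\exp\Big(K\int_0^tf''-\frac12\int_0^t(f')^2\Big)\,.
\]
The last factor is at most $1$, and the one before it is at most $2K^2/t$. Since $r^2/2t\geq t+\sqrt2(r-\sqrt2t)$, for $|r-m_t|\leq K$ we have
\[
e^tp_t(r)\leq C_K\,t^{-d/2}\,t^{d-1}\,t^{-(d-4)/2}=C_Kt\,.
\]
Hence $c_t\leq C_K$.

Next let $U_s:=V_s/\sqrt{1+\hat s}$. The coordinates of $\beta_s$ have variance at most $\hat s$, so by \eqref{eq:bessel} each exponential moment of $U_s$ is bounded uniformly in $s$ and $t$. By \eqref{eq:f},
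\begin{equation}\label{eq:U}
-f''(s)V_s\leq2a(1+\hat s)^{-3/2}U_s\,,\qquad\text{and}\qquad\int_0^t(1+\hat s)^{-3/2}\d s\leq4\,.
\end{equation}
Jensen's inequality yields $\E_\Q e^{2I}\leq\sup_s\E_\Q e^{16aU_s}\leq C_K$. Finally, \eqref{eq:transfer} is the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The theorem follows from two propositions, which are proved in Sections~\ref{sec:spine} and~\ref{sec:front} respectively.

\begin{proposition}\label{prop:limit}
Under $\P$, we have $X_{t,L}\Rightarrow\rho$ in $C[0,T]$.
\end{proposition}

\begin{proposition}\label{prop:sup}
For every fixed $K$, we have $\sup_{s\leq T,\,\theta}|H_{t,L}(s,\theta)-X_{t,L}(s)|\to0$ in $\Q$-probability.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:transfer} and Lemma~\ref{lem:barrier}, the convergence in Proposition~\ref{prop:sup} also holds in $\P$-probability. Together with Proposition~\ref{prop:limit}, this proves all assertions in the regime $L/\log t\to0$.

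If $\limsup_{L}\limsup_{t}|\E F(H_{t,L})-\E F(\rho)|$ were positive for some test function $F$, the difference would stay away from $0$ along sequences $L_n\to\infty$ and $t_n\geq e^{L_n^2}$. This contradicts what we have just shown.
\end{proof}

\section{Estimates under $\Q$ and the proof of Proposition~\ref{prop:limit}}\label{sec:spine}

We first collect the bounds on the spine and the clouds that are used in the rest of the paper.

\begin{lemma}\label{lem:estimates}
Fix $K$. Under $\Q$ there is a positive random variable $J=\Op$ such that, for all $s\in[0,t]$,
\begin{equation}\label{eq:envelope}
\hat s^{\,0.4}-J\leq W_s\leq\hat s^{\,0.6}+J\,,\qquad\|Y_s\|\leq\hat s^{\,0.6}+J\,,
\end{equation}
and, for all $\tau\in\pi$ and $z\in\Pi_\tau$,
\begin{align}
\|z\|&\leq\frac rt\tau+a\lambda_\tau+J\,,\label{eq:radius}\\
(S_\tau+z)^{(1)}&\leq-\frac12W_\tau-\gamma\log(1+\tau)+J\,.\label{eq:reach}
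\end{align}
Furthermore, the event $E_N:=\{W_s\geq4TL\text{ for all }s\in[NL^2,t/2]\}$ satisfies
\begin{equation}\label{eq:escape}
\lim_{N\to\infty}\liminf_{t,L}\Q(E_N)=1\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:f} and \eqref{eq:bessel},
\begin{equation}\label{eq:Wbeta}
\big|W_s-\|\beta_s\|\big|\leq2K+a\lambda_s\,.
\end{equation}
Write $\beta_s=(1-s/t)B_{st/(t-s)}$ for a Brownian motion $B$ in $\R^3$. For $s\leq t/2$, the prefactor lies in $[\frac12,1]$ and the time lies in $[s,2s]$. The same representation applies to $Y$. So (B3) gives \eqref{eq:envelope} on $[0,t/2]$, and time reversal gives it on $[t/2,t]$. In particular,
\begin{equation}\label{eq:absorb}
a\lambda_s\leq\tfrac12W_s+\Op\,.
\end{equation}
For $s\in[NL^2,t/2]$, we get from \eqref{eq:Wbeta} and \eqref{eq:absorb} that
\[
\tfrac32W_s\geq\tfrac12\inf_{u\geq NL^2}\|B_u\|-\Op\,.
\]
The infimum has the law of $\sqrt NL\inf_{u\geq1}\|B_u\|$, and $\inf_{u\geq1}\|B_u\|>0$ almost surely. This proves \eqref{eq:escape}.

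By \eqref{eq:tail}, the expected number of $\tau\in\pi$ for which some $z\in\Pi_\tau$ violates one of
\[
\|z\|\leq m_\tau+2\lambda_\tau+y\,,\qquad z^{(1)}\leq m_\tau-\gamma\log(1+\tau)+2\lambda_\tau+y
\]
is at most $Ce^{-y}\int_0^t(1+\hat\tau)^{-2}\d\tau\leq Ce^{-y}$. So both bounds hold for all clouds with $y=\Op$. By \eqref{eq:line}, $m_\tau+2\lambda_\tau\leq\frac rt\tau+a\lambda_\tau+K$. The first bound now gives \eqref{eq:radius}. The second gives \eqref{eq:reach}, after adding $S^{(1)}_\tau=-\frac rt\tau-W_\tau$ and using \eqref{eq:absorb}.
\end{proof}

Next we show that the density essentially depends only on the two ends of the spine. For $1\leq k<t/2$, let $I_k$ be the part of the integral $I$ coming from $\{s:\hat s\leq k\}$. Let $A_k$ be defined like $A$, but using only the clouds with $\hat\tau\leq k$. Put
\[
D_k:=c_t(r)\,e^{I_k}\one_{A_k}\,.
\]
Since $D_k\leq C_Ke^I$, these variables are bounded in $L^2(\Q)$.

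\begin{lemma}\label{lem:ends}
For every $K$, we have $\lim_{k\to\infty}\limsup_{t\to\infty}\E_\Q|D-D_k|=0$.
\end{lemma}

\begin{proof}
Since $A\subset A_k$ and $I_k\leq I$,
\[
|D-D_k|\leq C_Ke^I\big(\min(1,I-I_k)+\one_{A_k\setminus A}\big)\,.
\]
By \eqref{eq:U}, $\E_\Q[I-I_k]\leq C_Kk^{-1/2}$. In view of the Cauchy--Schwarz inequality and the tightness of $J$, it remains to show that $A_k\setminus A$ cannot occur when $J\leq k^{0.2}$ and $k,t$ are large.

Take $\tau\in\pi$ with $\hat\tau>k$, and let $x:=r\e_1+S_\tau$. Since $r/t\to\sqrt2$, \eqref{eq:envelope} gives
\[
x^{(1)}=\frac rt(t-\tau)-W_\tau\geq\hat\tau\,,\qquad
\|x\|\leq x^{(1)}+\frac{\|Y_\tau\|^2}{2x^{(1)}}\leq x^{(1)}+2\hat\tau^{\,0.2}\,.
\]
By \eqref{eq:radius} and \eqref{eq:envelope}, every $z\in\Pi_\tau$ therefore satisfies
\[
\|x+z\|\leq r-W_\tau+2\hat\tau^{\,0.2}+a\lambda_\tau+J\leq r-\hat\tau^{\,0.4}+4\hat\tau^{\,0.2}+a\lambda_\tau<r\,.\qedhere
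\]
\end{proof}

\begin{lemma}[Bessel limit of the spine]\label{lem:bessel}
For every $N>0$, we have $w\Rightarrow R$ in $C[0,N]$, both under $\Q$ (for fixed $K$) and under $\P$.
\end{lemma}

\begin{proof}
Fix $K$ and $k$. On $[k,t-k]$, let $\beta'$ be $\beta$ minus the affine interpolation of $\beta_k$ and $\beta_{t-k}$. Put $\beta':=0$ elsewhere. Under $\Q$, the process $\beta'$ is a standard bridge on $[k,t-k]$. It is independent of $(\beta_s)_{\hat s\leq k}$, and hence of $D_k$.

Let $w'(\sigma):=\|\beta'_{\sigma L^2}\|/L$. Since $k\ll L^2\ll t$, Brownian scaling gives $w'\Rightarrow R$ in $C[0,N]$. Also $\|\beta_s-\beta'_s\|\leq\max_{\hat u\leq k}\|\beta_u\|=\Op$. So by \eqref{eq:Wbeta}, $\max_{[0,N]}|w-w'|\to0$ in $\Q$-probability. This proves the claim under $\Q$.

Now let $\phi:C[0,N]\to[-1,1]$ be Lipschitz. As $D_k$ is bounded in $L^2$ and independent of $w'$,
\[
\E_\Q[D_k\phi(w)]=\E_\Q[D_k\phi(w')]+o(1)=\E_\Q[D_k]\,\E\phi(R)+o(1)\,.
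\]
By Proposition~\ref{prop:density}, both $|\E\phi(w)-\E_\Q[D_k\phi(w)]|$ and $|1-\E_\Q D_k|$ are at most $\P(G_K^c)+\E_\Q|D-D_k|$. Let $t,L\to\infty$, then $k\to\infty$, then $K\to\infty$. Lemmas~\ref{lem:ends} and~\ref{lem:barrier} give $\E\phi(w)\to\E\phi(R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
The map $\Phi_N:C[0,N]\to C[0,T]$ given by
\[
\Phi_N(v)(s):=\Big(\max_{0\leq\sigma\leq N}\sigma(s-v(\sigma))\Big)^{1/2}
\]
is continuous. Hence $\Phi_N(w)\Rightarrow\Phi_N(R)$ by Lemma~\ref{lem:bessel}. On $[0,T]$ we have $X_{t,L}=\Phi_N(w)$ when $E_N$ occurs, and $\rho=\Phi_N(R)$ when $\inf_{\sigma\geq N}R_\sigma\geq T$. Both events have probability close to $1$ for large $N$. For the first, this follows from \eqref{eq:escape}, \eqref{eq:transfer} and Lemma~\ref{lem:barrier}. For the second, it is the transience of $R$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sup}}\label{sec:front}

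We work under $\Q$ and write $H=H_{t,L}$ and $X=X_{t,L}$. Fix constants $N$ and $J_0$. Let $\Omega_0$ be the event that $E_N$ occurs and \eqref{eq:envelope} holds with $J_0$ in place of $J$. This event depends only on the spine. By Lemma~\ref{lem:estimates}, the probability of $\Omega_0\cap\{J\leq J_0\}$ is as close to $1$ as we wish if $N$ and $J_0$ are large.

In this section $L$ is large, and the errors $O(\cdot)$ and $o(\cdot)$ are deterministic and uniform in $s$, $\theta$, $\tau$ and $y$. On $\Omega_0$ we have
\begin{equation}\label{eq:X}
L^3X(s)^2=\max_{0\leq\tau\leq NL^2}\tau(sL-W_\tau)\,,\qquad s\in[0,T]\,,
\end{equation}
and, since $r/t=\sqrt2+O(t^{-1}\log t)$,
\begin{equation}\label{eq:near}
\frac rt\tau=\sqrt2\tau+o(1)\,,\qquad W_\tau\geq-J_0\,,\qquad\|Y_\tau\|=O(L^{1.2})\,,\qquad\tau\in[0,NL^2]\,.
\end{equation}
The proposition is a consequence of the following two lemmas.

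\begin{lemma}[Upper bound]\label{lem:upper}
On $\Omega_0\cap\{J\leq J_0\}$, we have $H(s,\theta)\leq X(s)+O(L^{-0.3})$ for all $s\leq T$ and all $\theta$.
\end{lemma}

\begin{lemma}[Lower bound]\label{lem:lower}
For every $\eta>0$,
\[
\Q\big(\Omega_0\cap\{H(s,\theta)^2<X(s)^2-3\eta\text{ for some }s\leq T\text{ and }\theta\}\big)\to0\,.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:upper}}
Let $p=S_\tau+z$, with $z\in\Pi_\tau$, be an atom such that $p^{(1)}>-sL\geq-TL$. We claim that $\tau\leq NL^2$. If $\tau\in[NL^2,t/2]$, then \eqref{eq:reach} and $E_N$ give $p^{(1)}\leq J_0-2TL$. If $\tau\geq t/2$, then \eqref{eq:reach} and \eqref{eq:envelope} give $p^{(1)}\leq2J_0-\gamma\log(t/2)$. Both bounds are below $-TL$, because $L\to\infty$ and $L=o(\log t)$. This proves the claim.

Now $z^{(1)}>\frac rt\tau+W_\tau-sL$. By \eqref{eq:radius} and \eqref{eq:near},
\[
\|z\|\leq\sqrt2\tau+O(\log L)\,,\qquad0\leq\|z\|-z^{(1)}\leq sL-W_\tau+O(\log L)=O(L)\,.
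\]
Therefore, by \eqref{eq:X},
\[
\|z^{(2)}\|^2\leq2\|z\|\big(\|z\|-z^{(1)}\big)\leq\sqrt8\,\tau(sL-W_\tau)+O(L^2\log L)\leq\sqrt8\,L^3X(s)^2+O(L^2\log L)\,.
\]
Since $\|p^{(2)}\|\leq\|z^{(2)}\|+O(L^{1.2})$, the lemma follows.\qed

\subsection{Hitting a slab}
The next lemma takes the place of G\"artner's theorem.

\begin{lemma}\label{lem:hit}
There is $c>0$ such that the following holds for all large $\tau$. Let $x\in\R^d$ satisfy $\|x\|=\sqrt2\tau$ and $\|x^{(2)}\|\geq\tau^{2/3}$. With probability at least $c\tau^{-1/2}$, a BBM at time $\tau$ has a particle at a point $z$ with
\begin{equation}\label{eq:hit}
|z^{(1)}-x^{(1)}|<\tfrac14\,,\qquad\|z-x\|\leq2\sqrt\tau\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $v:=\arg x$, and let $z$ be the position of the particle that maximizes $z\cdot v$. This particle is selected by the genealogy and the motion along $v$, which are independent of the Brownian increments orthogonal to $v$. Hence
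\[
z=Mv+\sqrt\tau\,g\,,
\]
where $M$ has the law of $M_\tau$ and $g$ is an independent standard Gaussian vector in $v^\perp$. By Theorem~\ref{thm:max}, $|M-\sqrt2\tau|\leq2\log\tau$ with probability at least $1/2$. Condition on such a value of $M$.

The projection of $\e_1$ onto $v^\perp$ has length $\|v^{(2)}\|$. Let $g_1$ be the coordinate of $g$ in the direction of this projection. Then
\[
z^{(1)}-x^{(1)}=(M-\sqrt2\tau)v^{(1)}+bg_1\,,\qquad b:=\sqrt\tau\,\|v^{(2)}\|\in\big[\tau^{1/6}/\sqrt2,\ \sqrt\tau\big]\,.
\]
So the first condition in \eqref{eq:hit} asks that $g_1$ lie in an interval of length $1/(2b)\geq\frac12\tau^{-1/2}$. For large $\tau$, this interval is contained in $[-1,1]$. With probability at least $c\tau^{-1/2}$, $g_1$ lies in it and the other $d-2$ coordinates of $g$ form a vector of norm at most $1$. In that case $\|z-x\|\leq2\log\tau+\sqrt{2\tau}\leq2\sqrt\tau$.
\end{proof}

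\subsection{Discretization and proof of Lemma~\ref{lem:lower}}
By Lemma~\ref{lem:bessel}, $w$ is tight in $C[0,N]$. So, with probability tending to $1$,
\begin{equation}\label{eq:modulus}
|W_\tau-W_{\tau'}|\leq\frac{\eta L}{2N}\qquad\text{for all }\tau,\tau'\in[0,NL^2]\text{ with }|\tau-\tau'|\leq L^{3/2}\,.
\end{equation}
Condition on a spine $(r,W,Y)$ for which $\Omega_0$ and \eqref{eq:modulus} hold. This does not change the law of the clouds. Fix a finite $\ep/2$-net of $\S^{d-2}$. Call $(y,\psi)$ a \emph{target} if $y\in\frac12\Z\cap[0,TL]$, $\psi$ belongs to the net, and $X(y/L)^2\geq2\eta$. There are $O(L)$ targets.

Fix a target. Let $\tau_*$ attain the maximum in \eqref{eq:X} for $s=y/L$, and let $\Lambda\subset[0,NL^2]$ be an interval of length $L^{3/2}$ containing $\tau_*$. We have $0<y-W_{\tau_*}=O(L)$. By \eqref{eq:modulus}, for all $\tau\in\Lambda$,
\begin{equation}\label{eq:window}
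\tau(y-W_\tau)\geq\tau_*(y-W_{\tau_*})-O(L^{5/2})-\tfrac12\eta L^3\geq L^3\big(X(y/L)^2-\eta\big)\geq\eta L^3\,.
\end{equation}
In particular $0<y-W_\tau=O(L)$, and so $\tau$ is of order $L^2$.

For $\tau\in\Lambda$, define $x=x(\tau)$ by requiring that $\|x\|=\sqrt2\tau$, $\arg x^{(2)}=\psi$, and
\[
x^{(1)}=-y-S^{(1)}_\tau=\sqrt2\tau-(y-W_\tau)+o(1)\,.
\]
Such a point exists, and
\begin{equation}\label{eq:x2}
\|x^{(2)}\|^2=2\tau^2-(x^{(1)})^2=\sqrt8\,\tau(y-W_\tau)+O(L^2)\,.
\end{equation}
Thus $\|x^{(2)}\|$ is of order $L^{3/2}$, which exceeds $\tau^{2/3}=O(L^{4/3})$, and Lemma~\ref{lem:hit} applies. The number of $\tau\in\pi\cap\Lambda$ whose cloud contains a point $z$ satisfying \eqref{eq:hit} is therefore Poisson, with mean at least
\[
2L^{3/2}\cdot c(NL^2)^{-1/2}=c'\sqrt L\,.
\]
With probability $1-O(Le^{-c'\sqrt L})$, there are such $\tau$ and $z$ for every target. Assume that this is so.

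The atom $p=S_\tau+z$ obtained for the target $(y,\psi)$ has $\|p^{(2)}-x^{(2)}\|=O(L^{1.2})$, by \eqref{eq:hit} and \eqref{eq:near}. Using \eqref{eq:window} and \eqref{eq:x2}, we conclude that
\begin{equation}\label{eq:atom}
|p^{(1)}+y|<\tfrac14\,,\qquad\|\arg p^{(2)}-\psi\|\leq\tfrac\ep2\,,\qquad\frac{\|p^{(2)}\|^2}{\sqrt8\,L^3}\geq X(y/L)^2-\eta-o(1)\,.
\end{equation}

Finally, let $s\leq T$ and $\theta\in\S^{d-2}$. We may assume that $X(s)^2\geq3\eta$, as there is nothing to prove otherwise. Then $sL\geq1$, because $X(s)^2\leq N(s+J_0/L)$. Choose $y\in\frac12\Z\cap[sL-\frac34,sL-\frac14]$, and choose $\psi$ in the net with $\|\psi-\theta\|\leq\ep/2$. By \eqref{eq:X}, $X^2$ is $N$-Lipschitz on $[0,T]$. So $X(y/L)^2\geq X(s)^2-N/L$, and $(y,\psi)$ is a target. By \eqref{eq:atom}, its atom satisfies $p^{(1)}\in(-sL,-sL+1]$ and $\theta\cdot\arg p^{(2)}\geq1-\ep$. Hence $H(s,\theta)^2\geq X(s)^2-\eta-o(1)\geq X(s)^2-3\eta$.\qed

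\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{The limit $t\to\infty$ at fixed $L$}\label{sec:fixed}

The same estimates show that the inner limit in Theorem~\ref{thm:main} exists. On $[0,T]\times\S^{d-2}$, the front $H_{t,L}$ is a fixed function of the restriction of $\cC_t$ to $\{p^{(1)}>-TL\}$, so it is enough to prove the following.

\begin{proposition}
For every $b>0$, the law of the restriction of $\cC_t$ to $\{p^{(1)}>-b\}$ converges in total variation as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $\cC^k$ be the part of \eqref{eq:cluster} made of the origin and the clouds with $\tau\leq k$. Under $\Q$, by \eqref{eq:envelope} and \eqref{eq:reach}, all other atoms have first coordinate at most $2J-\gamma\log(1+k)$. Fix $\delta>0$. By Proposition~\ref{prop:density} and Lemmas~\ref{lem:barrier} and~\ref{lem:ends}, we can choose $K$ and then $k$ so that the following holds for all large $t$. We have $\E_\Q D_k\geq\frac12$, and the law in the statement is within $\delta$ of the law of the restriction of $\cC^k$ under $(D_k/\E_\Q D_k)\,\Q$. The total variation metric is complete, so it suffices to show that the law of $\cC^k$ under this measure converges.

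Write $D_k=D^-D^+$, where
\[
D^-:=\exp\Big(-\int_0^kf''(s)V_s\d s\Big)\one\{\|r\e_1+p\|\leq r\text{ for all }p\in\cC^k\}\,.
\]
The other factor satisfies $D^+\leq C_Ke^I$. It is measurable with respect to the $\sigma$-field $\cG$ generated by $r$, $\ell$, and the restrictions of $\beta$, $Y$ and the cloud process to $[t-k,t]$. On $[0,t-k]$ we may write
\[
(\beta_s,Y_s)=(B_s,B'_s)+\frac s{t-k}\big((\beta_{t-k},Y_{t-k})-(B_{t-k},B'_{t-k})\big)\,,
\]
where $(B,B')$ is a Brownian motion in $\R^3\times\R^{d-1}$ independent of $\cG$ and of the clouds. Put
\[
V^\infty_s:=\|K\e_1+B_s\|\,,\qquad S^\infty_s:=\big(K+a\log(1+s)-\sqrt2s-V_s^\infty,\ B'_s\big)\,.
\]
Then $V-V^\infty$ and $S-S^\infty$ tend to $0$ in probability, uniformly on $[0,k]$.

Given its genealogy, the positions in a cloud form a nondegenerate Gaussian vector. Hence the law of a cloud is continuous in total variation under translations. We can therefore couple $\cC^k$ with a cluster $\cC^\infty$ so that the two are equal with probability tending to $1$. Here $\cC^\infty$ is built as in \eqref{eq:cluster} from $S^\infty$, the times $\pi\cap[0,k]$, and clouds that have their usual law given $\cG$, $B$, $B'$ and $\pi$. Define
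\[
D^\infty:=\exp\Big(a\int_0^k\frac{V_s^\infty}{(1+s)^2}\d s\Big)\one\{p^{(1)}<0\text{ for all nonzero }p\in\cC^\infty\}\,.
\]
The pair $(\cC^\infty,D^\infty)$ is independent of $\cG$, and its law does not depend on $t$.

As $r\to\infty$, the balls $\{p:\|r\e_1+p\|\leq r\}$ increase to $\{p^{(1)}<0\}\cup\{0\}$. So $D^--D^\infty\to0$ in probability. Both $D_k$ and $D^+D^\infty$ are bounded in $L^2$, and thus $\E_\Q|D_k-D^+D^\infty|\to0$. By independence, the factor $D^+$ cancels when we normalize. The law of $\cC^k$ under $(D_k/\E_\Q D_k)\,\Q$ therefore converges in total variation to the law of $\cC^\infty$ weighted by $D^\infty/\E D^\infty$.
\end{proof}

\end{document}
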